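\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmdefi}[thm]{Theorem - Definition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prg}[thm]{}

\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\newcommand{\w}{\widetilde}
\newcommand{\wi}{\widehat}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\codim}{\operatorname{codim}}

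\title[Small contractions of Fano $4$-folds]{Small contractions of Fano $4$-folds\\ and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casagrande proved that a smooth complex Fano $4$-fold $X$ admitting a small elementary contraction has Picard number at most $12$, and that equality forces a rational contraction onto a $3$-fold. We give a short proof of both statements. The new step is to apply the Hodge index theorem for the quadratic form $A\mapsto K_X^2\cdot A^2$ to a pair of fixed prime divisors. For one divisor of the pair, this bounds the number of its exceptional planes which do not lie in the other. The three types of fixed divisors that occur, previously studied one at a time, are handled by the same inequality.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Smooth complex Fano varieties form finitely many families in each dimension, and the families are known up to dimension $3$. There is no such list in dimension $4$, but birational geometry puts strong restrictions on a Fano $4$-fold $X$ whose Picard number $\rho_X$ is large. This paper is about one of these restrictions, due to Casagrande.

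\begin{thm}[\cite{small}, Th.~1.1]\label{main}
Every smooth Fano $4$-fold $X$ admitting a small elementary contraction satisfies $\rho_X\leq 12$.
\end{thm}

Our purpose is to give a short proof. It also yields the refinement \cite[Th.~9.1]{small} concerning the case $\rho_X=12$, see Th.~\ref{main2}.

Th.~\ref{main} is one of the main steps in showing that Fano $4$-folds with $\rho>12$ are products of surfaces \cite{products}. The bound was later lowered to $11$ in \cite{CS}, and to the optimal value $9$ in \cite{towards}. These papers build on \cite{small}, and we know of no proof of Th.~\ref{main} that avoids its case analysis. We do not recover the improved bounds here.

\medskip

\noindent{\bf Previous work.}
Besides standard Mori theory and the classification of Fano $3$-folds, we rely on three structural results. All of them precede \cite{small} and are used there too.

\smallskip

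\noindent{\sc Flips.} A small $\Q$-factorial modification of $X$ replaces finitely many disjoint planes, called exceptional planes, with rational curves \cite{kawsmall,eff}.

\smallskip

\noindent{\sc The Lefschetz defect.} The curves in a prime divisor of $X$ span a subspace of $\N(X)$ of codimension at most $3$, unless $X$ is a product of surfaces \cite{codim}. The first step in the proof is a construction of disjoint divisors through a minimal model program. We also need this construction, in the mildly singular setting of Della Noce \cite{gloria}.

\smallskip

\noindent{\sc Fixed prime divisors.} When $\rho_X\geq 7$, a fixed prime divisor $D\subset X$ has one of four types \cite{eff,blowup}. Either $D$ can be contracted to a surface, which is type $(3,2)$, or flipping the exceptional planes in $D$ turns it into $\pr^3$, a quadric, or a $\pr^2$-bundle over a curve.

\smallskip

If $\rho_X$ is large, a small contraction produces a divisor of one of the last three types. The known proof treats them separately: the first in \cite{blowup}, and the other two in \cite{small}, by constructing many divisors covered by lines and analysing the fibrations that they define. It also depends on four earlier cases of the bound $\rho_X\leq 12$, namely \cite[Th.~1.2]{cdue}, \cite[Prop.~5.32 and Th.~5.40]{blowup}, and \cite[Th.~6.1]{fibrations}. We use none of these four, and no result proved in \cite{small} or afterwards.

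\medskip

\noindent{\bf The new argument.}

\smallskip

\noindent{\sc The Hodge index theorem.} Consider on $\Nu(X)$ the quadratic form $q(A)=K_X^2\cdot A^2$, which has signature $(1,\rho_X-1)$. Let $D$ be a fixed prime divisor not of type $(3,2)$. Once the planes of $D$ have been flipped, the number $K^2\cdot D^2$ equals $-9$, $-8$, or $8g-8$ according to the type, where $g$ is the genus of the base curve. Going back to $X$, each plane increases this number by at least $1$. So $q(D)$ is positive when $D$ contains many planes.

Suppose now that $D$ and $E$ are two such divisors, meeting only along exceptional planes. The common planes give a positive semidefinite contribution to $q$ on the span of $D$ and $E$. Since $q$ is not positive semidefinite there, one of the divisors, say $D$, has at most $8$ further planes. After contracting $E$, the curves in $D$ span a space of dimension at most $9$, and this gives $\rho_X\leq 12$ (Prop.~\ref{pair}).

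\smallskip

\noindent{\sc Strategy of the proof.} It remains to find the pair. The small contraction gives $D$. As in \cite{small}, we look for $E$ among the divisors that span a $2$-dimensional face of the effective cone together with $D$. If these all had type $(3,2)$, each plane of $D$ would meet at most one of them, and a short argument in linear algebra shows that this is impossible.

Three ideas along the way come from Casagrande's work: excluding movable classes from low-dimensional faces of the effective cone \cite{blowup}, \cite[\S 5]{small}; the numerical relation in Lemma \ref{lines}$(b)$ \cite[\S 6]{small}; and applying Della Noce's construction after contracting one divisor of a pair \cite[\S 4.5 and \S 9]{small}. We prove directly the versions that we need.

\medskip

\noindent{\bf Summary.}
Section \ref{notation} fixes the notation and collects the facts on flips and on the Lefschetz defect. In Section \ref{fixed} we state the classification of fixed prime divisors and draw some consequences. Section \ref{hodge} contains the Hodge index argument. Section \ref{faces} deals with the faces of the effective cone of dimension at most $3$, and the proof is completed in Section \ref{final}.

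{\footnotesize\tableofcontents}

\section{Notation and preliminaries}\label{notation}
\noindent We work over $\mathbb{C}$. Let $X$ be a normal, $\Q$-factorial, projective variety. We write $\Nu(X)$ and $\N(X)$ for the dual real vector spaces of divisors and of one-cycles modulo numerical equivalence, and $\Mov(X)\subseteq\Eff(X)\subset\Nu(X)$ for the movable and the effective cones. For a closed subset $Z\subseteq X$, $\N(Z,X)\subseteq\N(X)$ is the span of the classes of the curves in $Z$. The convex cone generated by $a_1,\dotsc,a_r$ is $\langle a_1,\dotsc,a_r\rangle$. The {\bf degree} of a curve $\Gamma\subset X$ always means $-K_X\cdot\Gamma$.

A contraction is a surjective morphism with connected fibers onto a normal projective variety; it is elementary if the Picard number drops by one. A small $\Q$-factorial modification ({\bf SQM}) is a birational map to a normal, $\Q$-factorial, projective variety which is an isomorphism in codimension one. A {\bf rational contraction} is a SQM followed by a contraction. We set
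$$\eps_X:=\begin{cases}1&\text{if $X$ has a rational contraction onto a $3$-fold,}\\ 0&\text{otherwise.}\end{cases}$$

Let now $X$ be a smooth Fano $4$-fold. It is a Mori dream space \cite[Cor.~1.3.2]{BCHM}; in particular the cones above are rational polyhedral, and a suitable multiple of any effective divisor defines a rational contraction \cite{hukeel}. A prime divisor is {\bf fixed} if it is not movable, that is, if it equals its stable base locus. A face $\tau$ of $\Eff(X)$ is {\bf fixed} if $\tau\cap\Mov(X)=\{0\}$; such a face is generated by classes of fixed prime divisors.

\begin{remark}\label{closed}
The effective one-cycles of degree one in $X$ are parametrized by a projective scheme, and they are all irreducible and reduced, because $-K_X$ is ample. Hence they have finitely many numerical classes, and the union of the curves in each class is closed.
\end{remark}

An {\bf exceptional plane} is a surface $L\subset X$ with $L\cong\pr^2$ and normal bundle $\ol(-1)^{\oplus 2}$. A line $C_L\subset L$ has degree one.

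\begin{thm}[\cite{kawsmall}; \cite{eff}, Rem.~3.6]\label{SQM}
Let $X$ be a smooth Fano $4$-fold.
\begin{enumerate}[$(a)$]
\item The exceptional locus of a small elementary contraction of $X$ is a disjoint union of exceptional planes.
\item Let $X\dasharrow\w X$ be a SQM. Then $\w X$ is smooth, and the map factors as $X\stackrel{a}{\leftarrow}W\stackrel{b}{\to}\w X$, where $a$ is the blow-up of a finite set $\Pl$ of pairwise disjoint exceptional planes, $b$ is the blow-up of pairwise disjoint smooth rational curves $\ell_L$, $L\in\Pl$, and
$$\Theta_L:=a^{-1}(L)=b^{-1}(\ell_L)\cong L\times\ell_L.$$
\end{enumerate}
\end{thm}

We call the $\ell_L$ the {\bf flipped curves}. We identify $\Nu(X)$ with $\Nu(\w X)$ by taking transforms, and dually $\N(X)$ with $\N(\w X)$. For an irreducible curve $\Gamma\subset X$ not contained in $L$, let $\mu_L(\Gamma)$ be the intersection number of its transform with the exceptional divisor of the blow-up of $L$. This non-negative integer depends only on $\Gamma$ and $L$, and it is positive exactly when $\Gamma$ meets $L$.

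\begin{lemma}\label{formulas}
In the situation of Th.~\ref{SQM}$(b)$, denote transforms in $\w X$ by a tilde.
\begin{enumerate}[$(a)$]
\item We have $[\ell_L]=-[C_L]$. If $\Gamma\subset X$ is an irreducible curve contained in no plane of $\Pl$, then
$$[\w\Gamma]=[\Gamma]+\sum_{L\in\Pl}\mu_L(\Gamma)[C_L],$$
and $\mu_L(\Gamma)>0$ if and only if $\w\Gamma$ meets $\ell_L$.
\item An irreducible curve in $\w X$ which is not a flipped curve, and meets $s$ flipped curves, has degree at least $1+s$. In particular $\w X\dasharrow X$ is an isomorphism along every irreducible curve of degree one.
\item For all divisors $A,B$ on $X$ we have
$$K_X^2\cdot A\cdot B=K_{\w X}^2\cdot\w A\cdot\w B+\sum_{L\in\Pl}(A\cdot C_L)(B\cdot C_L).$$
\end{enumerate}
\end{lemma}
\begin{proof}
The normal bundle of $\Theta_L\cong\pr^2\times\pr^1$ is $\ol(-1,-1)$. Set $c_L:=A\cdot C_L$. Since $b^*\w A$ is trivial on the fibers of $b$, we have
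$$b^*\w A=a^*A+\sum_Lc_L\Theta_L.$$
The restrictions of $a^*A$ and $b^*\w A$ to $\Theta_L$ are therefore $\ol(c_L,0)$ and $\ol(0,-c_L)$. This gives $(a)$, and $(b)$ follows by intersecting with $-K_X$. Moreover
$$\w A^4-A^4=\sum_Lc_L\Theta_L\cdot\sum_{j=0}^3(b^*\w A)^j(a^*A)^{3-j}=-\sum_L(A\cdot C_L)^4,$$
as only $j=1$ contributes. Polarizing this identity, and using $K_X\cdot C_L=-1$, we get $(c)$.
\end{proof}

The next two results concern the Lefschetz defect.

\begin{thm}[\cite{codim}, Th.~1.1]\label{defect}
If a smooth Fano $4$-fold $X$ is not a product of surfaces, then $\dim\N(D,X)\geq\rho_X-3$ for every prime divisor $D\subset X$.
\end{thm}

\begin{thm}[\cite{gloria}, Th.~3.1 and Lemma 3.3]\label{DN}
Let $Y$ be a Fano $4$-fold with at most isolated, terminal, locally factorial singularities. Let $B\subset Y$ be a prime divisor, and $c:=\codim\N(B,Y)$. Then there are pairwise disjoint prime divisors $G_1,\dotsc,G_s\subset Y$ such that:
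\begin{enumerate}[$(a)$]
\item a dense subset of $G_i$ is covered by irreducible curves $\Gamma$ of degree one with $G_i\cdot\Gamma=-1$ and $B\cdot\Gamma>0$;
\item either $s=c$, or $s=c-1$ and $\eps_Y=1$.
\end{enumerate}
\end{thm}

Let us explain how to read the last assertion from \cite{gloria}. The $G_i$ are produced by a minimal model program for $-B$, which ends with an elementary contraction of fiber type $\psi\colon Y'\to Z$. The transform $B'$ of $B$ is positive on the ray of $\psi$, and when $s=c-1$ this ray is not contained in $\N(B',Y')$. Then $B'$ meets every fiber of $\psi$ in a non-empty finite set, so $\dim Z=3$.

\section{Fixed prime divisors and their exceptional planes}\label{fixed}
\noindent In this section we state the classification of fixed prime divisors. We then describe how such a divisor meets curves of degree one and other fixed divisors.

\begin{thmdefi}[\cite{eff}; \cite{blowup}, Th.~5.1, Cor.~5.26, Def.~5.27, Lemmas 2.19 and 5.29(2)]\label{types}
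Let $X$ be a smooth Fano $4$-fold with $\rho_X\geq 7$. To each fixed prime divisor $D\subset X$ are associated a SQM $X\dasharrow X_D$ and an elementary divisorial contraction $\sigma_D\colon X_D\to Y_D$, whose exceptional divisor is the transform $\w D$ of $D$. The variety $Y_D$ is Fano, and $D$ has one of the following types:
\begin{enumerate}[--]
\item type $(3,2)$: $X_D=X$ and $\sigma_D(D)$ is a surface;
\item type $(3,1)^{sm}$: $Y_D$ is smooth and $\sigma_D$ blows up a smooth curve;
\item type $(3,0)^{sm}$: $Y_D$ is smooth and $\sigma_D$ blows up a point;
\item type $(3,0)^Q$: $\w D$ is an irreducible quadric with normal bundle $\ol(-1)$, and it is contracted to an isolated, terminal, locally factorial singular point.
\end{enumerate}
Let $C_D$ be a general non-trivial fiber of $\sigma_D$ in type $(3,2)$, and a general line in a general non-trivial fiber in the other types. Then $X_D\dasharrow X$ is an isomorphism along $C_D$, so that $C_D$ is also a curve in $X$, and $D\cdot C_D=-1$.

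An effective divisor on $X$ is movable if and only if it has non-negative intersection with $C_D$ for every fixed prime divisor $D$.
\end{thmdefi}

\begin{prg}\label{setting}
In Sections \ref{fixed}, \ref{hodge}, and \ref{faces}, \emph{$X$ is a smooth Fano $4$-fold with $\rho_X\geq 8$ which is not a product of surfaces.} By Th.~\ref{defect} we have
\begin{equation}\label{five}
\dim\N(G,X)\geq 5\quad\text{for every prime divisor }G\subset X.
\end{equation}
Given a fixed prime divisor $D$, let $\Pl_D$ be the set of exceptional planes flipped by $X\dasharrow X_D$; it is empty in type $(3,2)$. Let $k_D$ be the degree of $C_D$. In the order of the list above, $k_D=1,2,3,2$, and
\begin{equation}\label{pullback}
\sigma_D^*(-K_{Y_D})=-K_{X_D}+k_D\w D.
\end{equation}
\end{prg}

\begin{remark}\label{dichotomy}
The curves $C_D$ cover a dense subset of $D$, so $G\cdot C_D\geq 0$ for every prime divisor $G\neq D$. Thus, if $D,E$ are distinct fixed prime divisors and $D+E$ is not movable, the last part of Th.-Def.~\ref{types} gives $E\cdot C_D=0$ or $D\cdot C_E=0$.
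\end{remark}

The properties in the next lemma are known, see \cite[\S 5.1]{blowup} and \cite[\S 4.3]{small}.

\begin{lemma}\label{planes}
Let $D\subset X$ be a fixed prime divisor not of type $(3,2)$.
\begin{enumerate}[$(a)$]
\item For every $L\in\Pl_D$ we have $D\cdot C_L<0$. Hence $L\subset D$, and $\ell_L$ meets $\w D$.
\item The classes $[C_L]$, $L\in\Pl_D$, span a subspace of dimension at least $3$.
\item In type $(3,1)^{sm}$, a non-trivial fiber of $\sigma_D$ meets at most one flipped curve.
\item No flipped curve is contained in $\w D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The divisor \eqref{pullback} is nef and $\ell_L$ has degree $-1$. So $-D\cdot C_L=\w D\cdot\ell_L>0$, which is $(a)$. By Lemma \ref{formulas}$(a)$,
$$\N(D,X)\subseteq\N(\w D,X_D)+\sum_{L\in\Pl_D}\R[C_L].$$
Since $\dim\N(\w D,X_D)\leq 2$, $(b)$ follows from \eqref{five}.

In type $(3,1)^{sm}$ a line in a fiber has degree $2$, so it cannot meet two flipped curves, by Lemma \ref{formulas}$(b)$. This proves $(c)$.

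Finally suppose that $\ell_L\subset\w D$. Having negative degree, $\ell_L$ is not contracted by $\sigma_D$. Hence $D$ has type $(3,1)^{sm}$ and $\ell_L$ meets every non-trivial fiber. By $(a)$ and $(c)$ there is no other flipped curve, which contradicts $(b)$.
\end{proof}

\begin{lemma}\label{lines}
Let $D\subset X$ be a fixed prime divisor, and $\Gamma\subset X$ a curve of degree one.
\begin{enumerate}[$(a)$]
\item If $D\cdot\Gamma<0$ and $\Gamma$ is contained in no plane of $\Pl_D$, then $D$ has type $(3,2)$ and $\Gamma\equiv C_D$.
\item If $D\cdot\Gamma=0$ and $\Gamma$ meets a plane $L_0\in\Pl_D$, then $\Gamma+C_{L_0}\equiv C_D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $L\in\Pl_D$ set $m_L:=-D\cdot C_L\geq 1$. In case $(b)$ too, $\Gamma$ is contained in no plane of $\Pl_D$, because $D$ is negative on these planes. Let $\w\Gamma\subset X_D$ be its transform. By \eqref{pullback} and Lemma \ref{formulas}$(a)$,
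$$0\leq\sigma_D^*(-K_{Y_D})\cdot\w\Gamma=1+k_D\,D\cdot\Gamma-\sum_{L\in\Pl_D}\mu_L(\Gamma)(k_Dm_L-1),$$
with equality only if $\sigma_D$ contracts $\w\Gamma$. Every coefficient $k_Dm_L-1$ is at least $1$, since $k_D\geq 2$ when $\Pl_D\neq\emptyset$.

In case $(a)$ this forces $k_D=1$ and equality. So $\Gamma$ is contracted, and $\Gamma\equiv C_D$. In case $(b)$ it forces $k_D=2$, $\mu_{L_0}(\Gamma)=1$, $\mu_L(\Gamma)=0$ for $L\neq L_0$, and equality. So $[\w\Gamma]=[\Gamma]+[C_{L_0}]$ is a multiple of $[C_D]$, and both classes have degree $2$.
\end{proof}

The following is essentially \cite[Lemma 4.9]{fibrations}; see also \cite[Lemma 5.11]{blowup}. We include a proof.

\begin{lemma}\label{adjacent}
Let $D,E\subset X$ be fixed prime divisors with $E\cdot C_D=0$.
\begin{enumerate}[$(a)$]
\item If $E$ has type $(3,2)$, then $D\cdot C_E=0$.
\item If neither $D$ nor $E$ has type $(3,2)$, then their transforms in $X_D$ are disjoint, $D\cap E$ is the union of the planes in $\Pl_D\cap\Pl_E$, and $D\cdot C_E=0$.
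\end{enumerate}
\end{lemma}
\begin{proof}
Note that $E\neq D$. The transform $\w E\subset X_D$ is numerically trivial on the fibers of $\sigma_D$, so it contains every fiber that it meets. Therefore
\begin{equation}\label{proper}
\sigma_D(\w D\cap\w E)\subsetneq\sigma_D(\w D).
\end{equation}

$(a)$ Suppose that $D\cdot C_E>0$. Then some irreducible component $T$ of $D\cap E$, which is a surface, maps onto $\sigma_E(E)$. Hence $\N(E,X)=\N(T,X)+\R[C_E]$. We show that $\dim\N(T,X)\leq 2$, which contradicts \eqref{five}.

This is clear if $T\in\Pl_D$. Otherwise $T$ has a transform $\w T\subseteq\w D\cap\w E$, and \eqref{proper} leaves two possibilities. If $D$ has type $(3,2)$, then $\sigma_D(T)$ is a point or an irreducible curve, and the bound follows. If $D$ has type $(3,1)^{sm}$, then $\w T\cong\pr^2$ is a fiber of $\sigma_D$, and the bound follows from Lemmas \ref{planes}$(c)$ and \ref{formulas}$(a)$.

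\smallskip

$(b)$ Suppose that $\w D\cap\w E\neq\emptyset$. By \eqref{proper}, $\sigma_D$ is the blow-up of a curve $C$ in the smooth Fano $4$-fold $Y:=Y_D$, and $B:=\sigma_D(\w E)$ meets $C$ in a non-empty finite set. Fix $y\in B\cap C$. We have $\sigma_D^*B=\w E$, so $B$ is fixed; as $\rho_Y\geq 7$, Th.-Def.~\ref{types} applies to $B\subset Y$.

The degree of an irreducible curve through $y$, different from $C$, drops by at least $2$ when we take its transform in $X_D$. By Lemma \ref{formulas}$(b)$, only finitely many irreducible curves of degree at most $2$ pass through $y$.

We claim that a dense subset of $\w E$ is covered by irreducible curves $\Gamma$ of degree at most one with $\w E\cdot\Gamma=-1$. If $B$ has type $(3,2)$, we take the transforms of the curves $C_B$. Suppose that $B$ has another type. The point $y$ lies on no exceptional plane, since such a plane contains infinitely many lines through $y$. So the SQM associated to $B$ is an isomorphism at $y$. Let $F$ be the fiber through $y$ of the contraction $\sigma_B$. It contains infinitely many lines through $y$, and their transforms in $Y$ have degree at most $k_B$ by Lemma \ref{formulas}$(a)$. Hence $k_B=3$, and $F\cong\pr^3$ is the transform of $B$. A general line in $F$ through $y$ misses the flipped curves, so it gives a curve in $Y$ through $y$, of degree $3$, having intersection $-1$ with $B$. The transforms of these curves in $X_D$ prove the claim.

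By Lemma \ref{formulas}$(b)$, the general such $\Gamma$ has degree one and is also a curve in $X$. Then $E$ has type $(3,2)$ by Lemma \ref{lines}$(a)$, a contradiction. Thus $\w D\cap\w E=\emptyset$.

It follows that $D\cap E$, which is empty or of pure dimension $2$, is a union of planes of $\Pl_D$. Let $L$ be one of them. The divisor $\w E$ meets $\ell_L$, and does not contain it because $\ell_L$ meets $\w D$. Hence $E\cdot C_L=-\w E\cdot\ell_L<0$. By Lemma \ref{lines}$(a)$ every line of $L$ lies in a plane of $\Pl_E$, so $L\in\Pl_E$. Conversely, the planes in $\Pl_D\cap\Pl_E$ lie in $D\cap E$ by Lemma \ref{planes}$(a)$. Finally $C_E\subset E$ misses the planes of $\Pl_E$, so it is disjoint from $D$.
\end{proof}

\section{Pairs of fixed prime divisors and the Hodge index theorem}\label{hodge}
\noindent This section contains the main step of the proof, which is the following bound.

\begin{proposition}\label{pair}
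In Setting \ref{setting}, suppose that $X$ has two fixed prime divisors $D,E$, neither of type $(3,2)$, with $E\cdot C_D=0$. Then $\rho_X\leq 11+\eps_X$.
\end{proposition}

We fix such $D$ and $E$ throughout the section. By Lemma \ref{adjacent}$(b)$ the assumption is symmetric in $D$ and $E$. The same lemma shows that the planes in $\Pl_D\smallsetminus\Pl_E$ are disjoint from $E$, because the planes of $\Pl_D$ are pairwise disjoint; likewise those in $\Pl_E\smallsetminus\Pl_D$ are disjoint from $D$. Consider the integer
$$\alpha_D:=K_{X_D}^2\cdot\w D^2+\sum_{L\in\Pl_D\smallsetminus\Pl_E}(D\cdot C_L)^2,$$
and define $\alpha_E$ by exchanging $D$ and $E$.

\begin{lemma}\label{negative}
At least one of $\alpha_D$, $\alpha_E$ is negative.
\end{lemma}
\begin{proof}
We compute $K_X^2\cdot D^2$ and $K_X^2\cdot D\cdot E$ by applying Lemma \ref{formulas}$(c)$ to $X_D$, where the transforms of $D$ and $E$ are disjoint, and we compute $K_X^2\cdot E^2$ using $X_E$. For $x,y\in\R$ and $A=xD+yE$ we get
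$$K_X^2\cdot A^2=\alpha_Dx^2+\alpha_Ey^2+\sum_{L\in\Pl_D\cap\Pl_E}(A\cdot C_L)^2.$$
The classes $[D]$ and $[E]$ are linearly independent, as one sees by intersecting with $C_D$ and $C_E$. So we can choose $A\not\equiv 0$ with $K_X^3\cdot A=0$. Since $-K_X$ is ample, the Hodge index theorem gives $K_X^2\cdot A^2<0$.
\end{proof}

\begin{example}
Let $X$ be the Fano model of the blow-up of $\pr^4$ at $8$ general points, so that $\rho_X=9$ \cite{vb}. The flipped curves in the blow-up come from the $28$ lines through two of the points and the $8$ rational normal quartics through seven of them. If $D$ and $E$ lie over two of the points, then $\Pl_D\smallsetminus\Pl_E$ corresponds to six lines and one quartic, and $\alpha_D=\alpha_E=-9+7=-2$.
\end{example}

Set $Y:=Y_E$, and let $D_Y\subset Y$ be the transform of $D$. We estimate the dimension of $\N(D_Y,Y)$ from both sides.

\begin{lemma}\label{upper}
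We have $\dim\N(D_Y,Y)\leq\alpha_D+10$.
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{ten}
\dim\N(\w D,X_D)\leq K_{X_D}^2\cdot\w D^2+10.
\end{equation}
If $\w D$ is $\pr^3$ or a quadric, the left-hand side is $1$. The divisors $-K_{X_D}$ and $\w D$ restrict to $\ol(k_D)$ and $\ol(-1)$ on $\w D$, so $K_{X_D}^2\cdot\w D^2$ is $-9$ or $-8$ respectively.

If $\w D$ is a $\pr^2$-bundle over a curve of genus $g$, the left-hand side is $2$. Let $F$ be a fiber, $\xi:=-\w D_{|\w D}$ the tautological class, and $e:=\xi^3$. Then $K_{\w D}\equiv-3\xi+(e+2g-2)F$, and adjunction gives
$$K_{X_D}^2\cdot\w D^2=-\xi\cdot\bigl(-2\xi+(e+2g-2)F\bigr)^2=-4e+4(e+2g-2)=8g-8\geq-8.$$
This proves \eqref{ten}.

Let now $\wi D\subset X_E$ be the transform of $D$. It is disjoint from the transform of $E$, so by Lemma \ref{planes}$(a)$ it contains no flipped curve of $X_E$. Hence every irreducible curve in $\wi D$ is the transform $\wi\Gamma$ of a curve $\Gamma\subset D$ contained in no plane of $\Pl_E$. If $\Gamma$ lies in a plane $L\in\Pl_D\smallsetminus\Pl_E$, then it misses $E$, and $[\wi\Gamma]=[\Gamma]\in\R[C_L]$. Otherwise $\Gamma$ also has a transform $\w\Gamma\subset\w D$. Since $\Gamma$ misses the planes in $\Pl_E\smallsetminus\Pl_D$, Lemma \ref{formulas}$(a)$, applied to $X_D$ and to $X_E$, gives
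$$[\wi\Gamma]=[\w\Gamma]-\sum_{L\in\Pl_D\smallsetminus\Pl_E}\mu_L(\Gamma)[C_L].$$
By \eqref{ten} and Lemma \ref{planes}$(a)$ we conclude that
$$\dim\N(\wi D,X_E)\leq\dim\N(\w D,X_D)+\#(\Pl_D\smallsetminus\Pl_E)\leq\alpha_D+10.$$
Finally $\N(D_Y,Y)$ is the image of $\N(\wi D,X_E)$ under $(\sigma_E)_*$.
\end{proof}

\begin{lemma}\label{lower}
We have $\codim\N(D_Y,Y)\leq 1+\eps_X$.
\end{lemma}
\begin{proof}
Assume the contrary. A rational contraction of $Y$ yields one of $X$, so $\eps_Y\leq\eps_X$, and Th.~\ref{DN} applied to $D_Y$ provides at least two disjoint prime divisors in $Y$. Let $G_1,G_2\subset X$ be the transforms of two of them. The map $X\dasharrow Y$ is an open embedding on $X\smallsetminus E$, so
\begin{equation}\label{inside}
G_1\cap G_2\subseteq E.
\end{equation}

Let $i\in\{1,2\}$, and let $\Gamma\subset Y$ be general among the curves in Th.~\ref{DN}$(a)$ for the $i$th divisor. Its transform in $X_E$ is not a flipped curve, so it has positive degree. By \eqref{pullback}, this transform misses the exceptional divisor of $\sigma_E$ and has degree one. Hence $Y\dasharrow X$ is an isomorphism along $\Gamma$, by Lemma \ref{formulas}$(b)$.

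Thus a dense subset of $G_i$ is covered by curves $\Gamma$ of degree one with $G_i\cdot\Gamma=-1$ and $D\cdot\Gamma>0$. In particular $G_i$ is fixed. By Lemma \ref{lines}$(a)$ it has type $(3,2)$, and $D\cdot C_{G_i}>0$. Then Lemma \ref{adjacent}$(a)$ shows that $G_i\cdot C_D>0$.

So the transforms $\w G_1,\w G_2\subset X_D$ are ample on the non-trivial fibers of $\sigma_D$, which have dimension at least $2$. The intersection $\w G_1\cap\w G_2\cap\w D$ is therefore non-empty, and it has dimension at least one because $X_D$ is a smooth $4$-fold. By Lemma \ref{planes}$(d)$ it has a point lying on no flipped curve. This gives a point of $G_1\cap G_2\cap D$ outside the planes of $\Pl_D$, hence outside $E$ by Lemma \ref{adjacent}$(b)$. This contradicts \eqref{inside}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{pair}]
By Lemma \ref{negative} and symmetry, we may assume that $\alpha_D\leq-1$. Then Lemmas \ref{upper} and \ref{lower} give $\rho_X-1=\rho_Y\leq 9+1+\eps_X$.
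\end{proof}

\section{Faces of the effective cone of small dimension}\label{faces}
\noindent A movable class in a face of $\Eff(X)$ of small dimension gives a fibration whose fibers have large Picard number. This principle is used in \cite{blowup} and \cite[\S 5]{small}; we need the following instance of it.

\begin{lemma}\label{fixedfaces}
In Setting \ref{setting}, suppose that $\rho_X\geq 12+\eps_X$. Let $\tau$ be a face of $\Eff(X)$ such that either $\dim\tau\leq 2$, or $\dim\tau=3$ and $\tau$ contains the class of a fixed prime divisor $D$ not of type $(3,2)$. Then $\tau$ is fixed.
\end{lemma}
\begin{proof}
Suppose that $M$ is a non-zero movable divisor with class in $\tau$, and let $\tau_0\subseteq\tau$ be the smallest face containing $[M]$. The rational contraction defined by a multiple of $M$ factors as a SQM $X\dasharrow X'$ followed by a contraction $f\colon X'\to Z$ such that $-K_{X'}$ is $f$-ample \cite[Rem.~3.7]{eff}. As $M$ is neither zero nor big, the general fiber $F$ of $f$ is a smooth Fano variety with $1\leq\dim F\leq 3$.

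If a divisor $A$ on $X'$ is numerically trivial on $F$, it is trivial on the general fiber. Then $mM+A$ and $mM-A$ both have effective classes for $m\gg 0$, so $[A]$ is in the linear span of $\tau_0$ (compare \cite[Lemma 2.21]{eff}). Therefore
\begin{equation}\label{fiber}
\rho_F\geq\rho_X-\dim\tau_0\geq 9+\eps_X.
\end{equation}
A Fano $3$-fold with Picard number at least $6$ is the product of $\pr^1$ and a del Pezzo surface \cite{MM}, \cite[\S 12.6]{fanoEMS}. So $F\cong S$ or $F\cong\pr^1\times S$, where $S$ is a del Pezzo surface with $8\leq\rho_S\leq 9$.

We claim that $\eps_X=1$ in the second case. Here $Z$ is a curve, and the geometric generic fiber of $f$ also has the form $\pr^1\times\overline S$ with $\rho_{\overline S}\geq 8$. The projection to $\overline S$ is its only elementary contraction of fiber type, so the corresponding ray is invariant under the absolute Galois group of $\mathbb{C}(Z)$. Pull back an effective ample divisor from $\overline S$ and take the sum of its Galois conjugates. The result is defined over $\mathbb{C}(Z)$, and it is again the pull-back of an ample divisor from $\overline S$. Its closure $A\subset X'$ thus has Iitaka dimension $2$ on the generic fiber. For $m\gg0$ the divisor $A+mM$ has Iitaka dimension $3$, and a multiple of it defines a rational contraction onto a $3$-fold. This proves the claim.

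In both cases \eqref{fiber} now forces $\rho_S=9$ and $\dim\tau_0=3$. In particular $\tau_0=\tau$, and this face contains $[D]$.

Since $K_S^2=1$, the anticanonical pencils of the surfaces $S$ cover a dense subset of $X'$ with irreducible curves of degree one, on which $M$ is trivial. By Lemma \ref{formulas}$(b)$ these are also curves in $X$ (this observation is from \cite[proof of Cor.~3.9]{eff}). By Rem.~\ref{closed}, there is a class $\gamma$ of degree one, with $M\cdot\gamma=0$, such that every point of $X$ lies on a curve of class $\gamma$. Then $\gamma$ is non-negative on $\Eff(X)$, so it vanishes on $\tau_0$, and $D\cdot\gamma=0$. Now Lemma \ref{lines}$(b)$ gives $[C_L]=[C_D]-\gamma$ for every $L\in\Pl_D$, which contradicts Lemma \ref{planes}$(b)$.
\end{proof}

\section{Proof of the main theorem}\label{final}
\noindent We prove Th.~\ref{main} together with its refinement \cite[Th.~9.1]{small}.

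\begin{thm}\label{main2}
If a smooth Fano $4$-fold $X$ admits a small elementary contraction, then $\rho_X\leq 11+\eps_X$. That is, $\rho_X\leq 12$, and equality can hold only if $X$ has a rational contraction onto a $3$-fold.
\end{thm}

We will use twice an elementary property of polyhedral cones: modulo the linear span of a face $\tau$, the cone $\Eff(X)$ is generated by its faces of dimension $\dim\tau+1$ containing $\tau$.

\begin{proof}
Assume that $\rho_X\geq 12+\eps_X$. An elementary contraction of a product of del Pezzo surfaces is induced by one of the factors, so it is not small. Hence $X$ is not a product of surfaces, and we are in Setting \ref{setting}.

\begin{prg}\label{stepD}
\emph{There is a fixed prime divisor $D$, not of type $(3,2)$, whose class generates a one-dimensional face of $\Eff(X)$.}

By Th.~\ref{SQM}$(a)$, the small contraction contracts a curve $\Gamma$ of degree one. The pull-back of an ample divisor is in the interior of $\Eff(X)$ and is trivial on $\Gamma$. So some one-dimensional face of $\Eff(X)$ is negative on $\Gamma$. By Lemma \ref{fixedfaces} this face is generated by a fixed prime divisor $D$. If $D$ had type $(3,2)$, Lemma \ref{lines}$(a)$ would give $\Gamma\equiv C_D$, and the contraction would not be small.
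\end{prg}

\begin{prg}\label{stepE}
By Lemma \ref{fixedfaces}, the $2$-dimensional faces of $\Eff(X)$ containing $[D]$ are fixed. Write them as $\langle[D],[E_i]\rangle$, where $E_1,\dotsc,E_r$ are distinct fixed prime divisors. Then
\begin{equation}\label{anticanonical}
-K_X\equiv bD+\sum_{i=1}^ra_iE_i\quad\text{with }b\in\R\text{ and }a_i\geq 0.
\end{equation}
Since $D+E_i$ is not movable, Rem.~\ref{dichotomy} gives $E_i\cdot C_D=0$ or $D\cdot C_{E_i}=0$. By Prop.~\ref{pair} and Lemma \ref{adjacent}$(a)$, it follows that \emph{every $E_i$ has type $(3,2)$ and satisfies $D\cdot C_{E_i}=0$.}
\end{prg}

\begin{prg}\label{stepL}
\emph{If $E_j$ meets a plane $L\in\Pl_D$, then $E_i\cdot C_{E_j}=E_i\cdot C_D$ for every $i\neq j$.}

By Rem.~\ref{closed}, a point of $E_j\cap L$ lies on a curve of class $[C_{E_j}]$. So Lemma \ref{lines}$(b)$ gives
$$C_{E_j}\equiv C_D-C_L.$$
If $E_i$ met $L$ too, we would get $C_{E_i}\equiv C_{E_j}$, which is impossible because $E_i\cdot C_{E_i}<0\leq E_i\cdot C_{E_j}$. Hence $E_i\cdot C_L=0$, and the assertion follows.
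\end{prg}

\begin{prg}\label{stepN}
\emph{For every $i$ there is $j\neq i$ such that $E_i\cdot C_{E_j}=0$ and $E_j$ meets a plane of $\Pl_D$.}

Let $\eta$ be a $3$-dimensional face of $\Eff(X)$ containing $\langle[D],[E_i]\rangle$. It has a second $2$-dimensional face $\langle[D],[E_j]\rangle$ containing $[D]$, and its linear span is generated by $[D],[E_i],[E_j]$. By Lemma \ref{fixedfaces} the face $\eta$ is fixed, so $E_i+E_j$ is not movable. Both divisors have type $(3,2)$, so Rem.~\ref{dichotomy} and Lemma \ref{adjacent}$(a)$ give $E_i\cdot C_{E_j}=0$.

As $\eta$ varies, the classes $[E_j]$ obtained in this way span $\Nu(X)$ together with $[D]$ and $[E_i]$. Their annihilator in $\N(X)$ thus has dimension at most $2$. By Lemma \ref{planes}$(b)$, one of these divisors satisfies $E_j\cdot C_L\neq 0$ for some $L\in\Pl_D$, and so it meets $L$.
\end{prg}

\begin{prg}
By \ref{stepL} and \ref{stepN} we have $E_i\cdot C_D=0$ for every $i$. Now choose any $E_j$ meeting a plane of $\Pl_D$; there is one by \ref{stepN}. Using \ref{stepL} again, we get $E_i\cdot C_{E_j}=0$ for every $i\neq j$. Moreover $D\cdot C_{E_j}=0$ by \ref{stepE}. Intersecting \eqref{anticanonical} with $C_{E_j}$ we obtain
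$$1=-K_X\cdot C_{E_j}=-a_j\leq 0,$$
a contradiction.\qedhere
\end{prg}
\end{proof}

\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}
\end{document}
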